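\documentclass[11pt,letterpaper]{article}
\usepackage{fullpage,amsthm,amsmath,amssymb,hyperref,times}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{openproblem}[thm]{Open Problem}

\newcommand{\E}{\mathop{\mathbb{E}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\MI}{\mathrm{I}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\inte}{{\sf internal}}
\newcommand{\exte}{{\sf external}}
\newcommand{\mal}{{\sf malicious}}
\newcommand{\walk}{\Pi_{\sf walk}}

\title{Tight Separations for the Information Leaked to a Cheating Player}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Internal information complexity measures what two players must learn about each other's inputs when both follow a protocol. We study what they can learn by deviating from it. Braverman and Weinstein (STOC 2015) used their information odometer to turn any protocol with information cost $I$ and communication $C$ into one that leaks $O(I+\log C)$ bits to a malicious player. This left open whether the dependence on $C$ is needed. We prove the following:
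\begin{itemize}
\item The bound $O(I+\log C)$ is optimal. There is a Boolean function with a protocol of length $C$ and information cost $O(\log\log C)$, such that every bounded-error protocol for it leaks $\Omega(\log C)$ bits to a cheating player. This exponential gap is the largest possible.
\item The leakage to a cheating player can in turn be exponentially smaller than external information complexity.
\item The overhead $\log C$ of the information odometer cannot be reduced.
\end{itemize}
\end{abstract}

\section{Introduction}\label{sec:intro}

This paper concerns the amount of information that a player in a two-party protocol can obtain by \emph{cheating}. Suppose Alice and Bob receive inputs $(X,Y)\sim\mu$ and run a protocol $\Pi$. The information that $\Pi$ reveals can be charged in three ways, depending on who is trying to learn it:\footnote{Formal definitions appear in Section~\ref{sec:prelim}. Logarithms are to base $2$.}
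\begin{itemize}
\item the \emph{internal} cost $\MI^{\inte}_\mu[\Pi]$ is what Bob learns about $X$ plus what Alice learns about $Y$, when both follow $\Pi$;
\item the \emph{malicious} cost $\MI^{\mal}_\mu[\Pi]$ is the most that Bob can learn from an honest Alice, plus the most that Alice can learn from an honest Bob, by any strategy;
\item the \emph{external} cost $\MI^{\exte}_\mu[\Pi]$ is what an eavesdropper learns about $(X,Y)$ from an honest execution.
\end{itemize}
Minimizing over protocols that compute $f$ with error at most $\eps$ when both players are honest gives three complexity measures, which we write as $\IC^{\inte}_\mu[f,\eps]$, $\IC^{\mal}_\mu[f,\eps]$ and $\IC^{\exte}_\mu[f,\eps]$. Following the protocol is one possible strategy, so
\begin{equation}\label{eq:easy}
\IC^{\inte}_\mu[f,\eps]\le \IC^{\mal}_\mu[f,\eps].
\end{equation}

Most functions cannot be computed with perfect information-theoretic privacy~\cite{Kus92}, which led Bar-Yehuda, Chor, Kushilevitz and Orlitsky~\cite{BCKO93} to measure the unavoidable leakage. Information cost later became a central tool in communication complexity~\cite{CSWY01,BBCR13}, where the internal measure turned out to equal amortized communication~\cite{BR14}. As a measure of privacy, however, it protects only against players who are honest but curious. In computational cryptography this restriction can be removed, since the compiler of Goldreich, Micali and Wigderson~\cite{GMW87} forces the players to behave honestly. That compiler needs commitments, which unbounded two-party protocols do not have. This raises two questions:
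\begin{itemize}
\item {\bf Is \eqref{eq:easy} tight up to a constant factor?} That is, can every low-information protocol be protected against cheating at a cost comparable to its information?
\item {\bf Can the players stop a protocol once it has revealed too much?} This is the natural way to protect it, but measuring the leakage reveals information too.
\end{itemize}

\paragraph{The odometer bound.}
The best known answer to both questions is due to Braverman and Weinstein~\cite{BW15}. Their \emph{information odometer} keeps a running estimate of the information revealed by a protocol of length $C$, with an overhead logarithmic in $C$. They deduced that if $f$ has a protocol with error $\eps$, internal cost $I$ and communication $C$, then for every fixed $\delta>0$,
\begin{equation}\label{eq:BW}
\IC^{\mal}_\mu[f,\eps+\delta]\le O(I+\log C).
\end{equation}
In fact, their protocol reveals more than $O(t(I+\log C))$ bits with probability at most $2^{-\Omega(t)}$. Since $C$ is not bounded in terms of $I$, this does not settle the first question. A bound in terms of $I$ alone follows from Braverman's compression theorem~\cite{Bra15}, because a cheater cannot learn more bits than are sent:
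\begin{equation}\label{eq:exp}
\IC^{\mal}_\mu[f,\eps+\delta]\le 2^{O(I+1)}.
\end{equation}
The recent compression to $O((I+1)\log C)$ bits by Gao, Yao and Zhou~\cite{GYZ26} does not improve on \eqref{eq:BW}.

\paragraph{Known separations.}
Ganor, Kol and Raz~\cite{GKR16} showed that communication complexity can be exponentially larger than internal information complexity, and Rao and Sinha~\cite{RS18} gave a simpler example. Braverman and Minzer~\cite{BM21} showed that external information complexity can be exponentially larger as well. These results do not give lower bounds on the malicious cost. Indeed, we show that the example of~\cite{RS18} has a protocol that leaks very little to a cheater. To our knowledge, no super-constant gap in \eqref{eq:easy} was known for constant error.

\subsection{Main results}
Throughout, $L$ is a sufficiently large power of two. Our first result answers the first question in the negative.

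\begin{thm}\label{thm:main}
For every $L$ there are a Boolean function $F$ and a distribution $\mu$ such that:
\begin{enumerate}
\item $F$ has a protocol with error at most $3/L$, communication $O(2^L\log L)$ and internal cost $O(\log L)$;
\item for every $\eps<1/2$, \ $\IC^{\mal}_\mu[F,\eps]\ge(1-2\eps)L-O(\log L)$.
\end{enumerate}
\end{thm}

The attack does not depend on the protocol. The cheater subtracts $1$ from one coordinate of their input and then behaves honestly. The leakage is also not caused by a rare event: for one of the two players, this attack gains more than $L-4\log L$ bits with probability at least $1/2-\eps-O(1/L)$.

It follows that both \eqref{eq:BW} and \eqref{eq:exp} are optimal. Let $\Phi(I,C)$ be the supremum of $\IC^{\mal}_\mu[f,1/10]$ over all Boolean $f$ and all $\mu$ that have a protocol with error at most $1/100$, internal cost at most $I$ and communication at most $C$.

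\begin{corollary}\label{cor:tight}
There are constants $c_1,c_2,I_0>0$ such that for all $I_0\le I\le C$,
\[
\Omega\big(\min\{I+\log C,\ 2^{c_1I}\}\big)\le\Phi(I,C)\le O\big(\min\{I+\log C,\ 2^{c_2I}\}\big).
\]
In particular, $\Phi(I,C)=\Theta(I+\log C)$ whenever $I\ge c_1^{-1}\log\log C$.
\end{corollary}

Next we compare the malicious and external measures. A lemma of~\cite{BM21} quickly gives one direction.

\begin{proposition}\label{prop:malext}
For all $f,\mu,\eps$ and $0<\delta<1$, \ $\IC^{\mal}_\mu[f,\eps+\delta]\le O\big((\IC^{\exte}_\mu[f,\eps]+1)/\delta\big)$.
\end{proposition}

The converse fails by an exponential amount.

\begin{thm}\label{thm:ext}
For every $L$ there are a Boolean function $f$ and a distribution $p$ such that:
\begin{enumerate}
\item $\IC^{\mal}_p[f,3/L]\le O(\log L)$;
\item for every fixed $\eps<1/2$, \ $\IC^{\exte}_p[f,\eps]\ge\Omega(L)$.
\end{enumerate}
\end{thm}

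Thus the malicious measure lies between the other two and can be exponentially far from either. Each of Theorems~\ref{thm:main} and~\ref{thm:ext} implies the internal versus external separation of~\cite{BM21}.

Finally, we answer the second question. The \emph{mileage} of an execution is the quantity an odometer estimates: the sum, over the bits sent, of the KL-divergence between the speaker's distribution for the bit and the listener's prediction of it. Its expectation is the internal cost.

\begin{thm}\label{thm:odometer}
For arbitrarily large $C$ there are a protocol $\Pi$ with communication $C$, a distribution $\nu$ and a budget $I=O(\log\log C)$ such that:
\begin{enumerate}
\item under $\nu$, the mileage of $\Pi$ exceeds $I$ with probability at most $0.06$;
\item every protocol that simulates $\Pi$ under $\nu$ with error at most $1/6$ has internal cost $\Omega(\log C)$.
\end{enumerate}
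\end{thm}

In other words, running $\Pi$ and aborting when it exceeds the budget costs $\Omega(\log C)$ bits of information. This holds even for honest players, and even if they may fail with an additional probability of $0.1$.

\subsection{Proof overview and discussion}

\paragraph{Information under a fooling distribution.}
We use the pointer jumping function of Rao and Sinha~\cite{RS18}. The inputs label a tree of depth $n=2^L$ and agree above a random hidden layer $J$. Under the real distribution $p$, they also agree on a small collection of subtrees selected by the labels at layer $J$, and the answer is encoded in those subtrees. Under the \emph{fooling distribution} $q$, they are independent from layer $J$ on. Rao and Sinha showed that short protocols cannot tell $p$ from $q$.

Our main technical result, Theorem~\ref{thm:core}, replaces length by internal information. Any protocol that is correct under $p$, however long, reveals about $L$ bits to one of the players when it is run under $q$. The difficulty is that a long protocol may reveal something about every layer, so we cannot argue that an average layer stays hidden. Instead, we look at the layers that the transcript exposes. If Bob learns little, then few layers below $J$ are exposed. So if layer $J$ is exposed, it is one of the last few exposed layers. Alice can list those, and she thereby learns almost $\log n$ bits about $J$. If layer $J$ is not exposed, the relevant subtrees look random, and Shearer's lemma shows that the transcript says little about them.

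\paragraph{Separating internal and malicious information.}
We give the players many instances, some drawn from $p$ and some from $q$, together with additive shares of an index. Honest players reconstruct the index and find an instance from $p$. A player who decrements their share sends the protocol to an instance from $q$. We arrange the instances so that the attack leaves the distribution of everything else essentially unchanged. Theorem~\ref{thm:core} then applies.

\paragraph{Separating malicious and external information.}
For a single instance from $p$, neither player knows $J$. To derail the noisy walk of~\cite{RS18} at layer $J$, a cheater must therefore lie at many layers. We add audits that catch this. They are held so rarely that their outcomes reveal only $O(\log L)$ bits.

\paragraph{Discussion.}
By~\cite{BR14}, $t$ copies of $F$ can be computed with small per-copy error using $O(t\log L)$ bits of communication, for $t$ large enough. The malicious cost per copy is then $O(\log L)$. So Theorem~\ref{thm:main} also shows that this measure has no direct sum theorem.

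Our results are distributional, like the theorem of~\cite{BW15}. They do not cover the prior-free setting for total functions, where a protocol must be correct on all inputs and cheap under all priors. There, changing one's input does not help, and we do not know whether other attacks do.

\begin{openproblem}
Suppose a total function has a protocol with small worst-case error and internal cost at most $I$ under every prior. Does it have such a protocol with malicious cost $O(I+1)$ under every prior?
\end{openproblem}

\paragraph{Organization.}
Section~\ref{sec:prelim} collects definitions and standard facts. Section~\ref{sec:core} proves the lower bound under the fooling distribution. Theorem~\ref{thm:ext} is proved in Section~\ref{sec:walk}, and Theorem~\ref{thm:main} in Section~\ref{sec:main}. Section~\ref{sec:tight} proves the remaining statements.

\section{Preliminaries}\label{sec:prelim}

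\subsection{Information theory}
All random variables have finite support. For jointly distributed $X,Y,M$, the \emph{gain} of the holder of $Y$ at $(x,y,m)$ is
\[
\log\frac{\Pr[M=m\mid X=x,Y=y]}{\Pr[M=m\mid Y=y]}.
\]
Its expectation is $\MI[M;X\mid Y]$. The next two facts are standard, and are proved in Appendix~\ref{app}.

\begin{fact}\label{fact:gain}
\begin{enumerate}
\item For any distributions $\tau_y$ over the values of $M$, \ $\MI[M;X\mid Y]\le\E\log\frac{\Pr[M\mid X,Y]}{\tau_Y(M)}$.
\item For any $K\ge0$, \ $\MI[M;X\mid Y]\ge K\cdot\Pr[\text{the gain exceeds }K]-1$.
\end{enumerate}
\end{fact}

A \emph{density} on a finite set is a non-negative function with mean $1$. Means and norms of functions are taken under the uniform distribution. For a function $g$ on a product $\prod_e U_e$ and a set $S$ of coordinates, $g_S$ is obtained from $g$ by averaging out the coordinates outside $S$. The next fact combines Shearer's lemma~\cite{CGFS86} with Pinsker's inequality.

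\begin{fact}\label{fact:shearer}
Let $g\colon\prod_eU_e\to[0,n]$ have mean $\gamma>0$. Let $S$ be a random set containing each coordinate with probability at most $1/k$. Then
$\E_S\|g_S-\gamma\|_1\le\gamma\sqrt{2\ln(n/\gamma)/k}$.
\end{fact}

\subsection{Communication complexity}
A protocol is a finite tree. At each internal node, either a player sends a bit or a public coin is tossed in view of both. The players may use private coins. The transcript $M$ includes the public coins, and it determines the output. The communication is the maximum number of bits sent by the players. Our lower bounds hold whether the public coins are tossed in advance or during the execution, and the protocols we construct use none.

We write $\Pi(x,y)$ for the distribution of the transcript on inputs $x,y$. It has the product form
\begin{equation}\label{eq:product}
\Pr[M=m\mid X=x,Y=y]=A_m(x)\,B_m(y).
\end{equation}
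Here $A_m(x)$ is the probability that Alice and the public coins act according to $m$ when Bob does, and $B_m(y)$ is the corresponding probability for Bob.

\begin{definition}
Let $\MI^{\inte}_\mu[\Pi]=\MI[M;X\mid Y]+\MI[M;Y\mid X]$ and $\MI^{\exte}_\mu[\Pi]=\MI[M;X,Y]$. A \emph{strategy} for a player is any rule that chooses their bits from their input, their private coins and the transcript so far. Let
\[
\MI^{\mal}_\mu[\Pi]=\sup_{\text{Bob's strategy}}\MI[M;X\mid Y]\ +\sup_{\text{Alice's strategy}}\MI[M;Y\mid X],
\]
where in each term the other player follows $\Pi$.
\end{definition}

A protocol \emph{simulates} $\Pi$ under $\nu$ with error $\delta$ if its output $M'$ is such that $(X,Y,M')$ and $(X,Y,M)$ have statistical distance at most $\delta$ when $(X,Y)\sim\nu$.

We use the following result of Braverman and Minzer. It is their conversion to low universal external information, with the bounds for two inputs divided by each other. It is needed only for the statements about external information. (Public coins may be tossed and announced by Alice without changing the external cost.)

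\begin{lemma}[{\cite[Definition 3.6 and Lemma 3.8]{BM21}}]\label{lem:BM}
There is an absolute constant $c$ with the following property. Let $I\ge1$ and $0<\delta<1$, and suppose $f$ has a protocol with error $\eps$ and external cost at most $I$ under $\mu$. Then $f$ has a private-coin protocol with error at most $\eps+\delta$ under $\mu$ such that, for all $m,x,x',y,y'$,
\[
A_m(x)\le2^{cI/\delta}A_m(x'),\qquad B_m(y)\le2^{cI/\delta}B_m(y').
\]
\end{lemma}

\subsection{Probability}
We use the Chernoff bound: a binomial random variable with mean $\lambda$ is at least $2\lambda$ with probability at most $e^{-\lambda/3}$. We also use the usual comparison of statistical and Hellinger distance.

\begin{fact}\label{fact:hellinger}
If $r$ is a density and $h=1-\E\sqrt r$, then $\E(r-1)_+\le\sqrt{2h}$.
\end{fact}
\begin{proof}
By Cauchy--Schwarz, $\E(r-1)_+=\frac12\E|r-1|\le\frac12\|\sqrt r-1\|_2\|\sqrt r+1\|_2\le\sqrt{2h}$.
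\end{proof}

\section{Lower bounding information under the fooling distribution}\label{sec:core}
For the rest of the paper, set
\[
n=2^L,\qquad k=L^3,\qquad K=L-4\log L,\qquad\text{so that}\quad 2^K/n=L^{-4}.
\]

\paragraph{The pointer jumping function.}
The function and the distributions below are those of~\cite{RS18}, up to notation. The nodes of the complete $k$-ary tree of depth $n$ are the strings over $\Z_k$ of length at most $n$. A \emph{labeling} $x$ assigns an element $x(z)\in\Z_k$ to each internal node $z$ and a bit $x(z)$ to each leaf $z$. Let $\Omega$ be the set of labelings. For $0\le j\le n$, we write $x_j$ for the labels at depth $j$, and call it \emph{layer} $j$.

Given $x,y\in\Omega$, start at the root and repeatedly move from $z$ to its child numbered $x(z)+y(z)$. If this ends at the leaf $z$, define $f(x,y)=x(z)\oplus y(z)$.

Each distribution starts by choosing $J\in\{0,\ldots,n-1\}$ uniformly, $X\in\Omega$ uniformly, $Y_{<J}=X_{<J}$, and $Y_J$ uniformly and independently. For each node $z$ of depth $J$, call its child numbered $X(z)+Y(z)$ \emph{consistent}, along with all descendants of that child.
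\begin{itemize}
\item Under $q$, all remaining labels of $Y$ are uniform and independent.
\item Under $p_b$, for $b\in\{0,1\}$, we set $Y(z)=X(z)$ at consistent internal nodes and $Y(z)=X(z)\oplus b$ at consistent leaves. All remaining labels of $Y$ are uniform and independent.
\end{itemize}
Let $p=\frac12p_0+\frac12p_1$. Under $p_b$ we always have $f(X,Y)=b$. All these distributions are symmetric in $X$ and $Y$, and under each of them $X$ is uniform and independent of $J$.

\begin{definition}\label{def:quiet}
Let $\Pi$ be a protocol on $\Omega\times\Omega$, and let $(\sigma_x)_{x\in\Omega}$ and $(\tau_y)_{y\in\Omega}$ be distributions over its transcripts. A triple $(x,y,m)$ is \emph{quiet} if
\[
A_m(x)B_m(y)\le2^K\min\{\sigma_x(m),\ \tau_y(m)\}.
\]
\end{definition}

One should think of $\sigma_x$ and $\tau_y$ as the two players' predictions of the transcript. A triple is then quiet when neither player gains more than $K$ bits.

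\begin{thm}\label{thm:core}
Suppose $\Pi$ computes $f$ under $p$ with error $\eps$. Then for every choice of $(\sigma_x)$ and $(\tau_y)$,
\[
\Pr_q[(X,Y,M)\text{ is not quiet}]\ge1-2\eps-\frac{10}{L}.
\]
\end{thm}

\paragraph{Outline of the proof of Theorem~\ref{thm:core}.}
We define an event $G$, which says that the transcript tells almost nothing about layer $J$ and not too much about the layers below it. In step (a) we show that under $q$, almost all quiet executions lie in $G$. In step (b) we show that the mass which $q$ puts on $G$ is matched by both $p_0$ and $p_1$. On that mass the protocol can only guess the answer.

\subsection{Exposed layers}
For $0\le j\le n+1$, let $A_{m,j}(x)$ be the average of $A_m(x')$ over all $x'\in\Omega$ with $x'_{<j}=x_{<j}$. It depends on $x$ only through $x_{<j}$, and $A_{m,n+1}=A_m$. Define $B_{m,j}$ in the same way.

If $j\le n$ and $A_{m,j}(x)>0$, then the ratio
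\[
r_j=A_{m,j+1}/A_{m,j},
\]
viewed as a function of $x_j$ with $x_{<j}$ fixed, is a density. Let $h_j=1-\E\sqrt{r_j}\in[0,1)$. This number depends only on $m$ and $x_{<j}$.

\begin{definition}
A layer $j<n$ is \emph{exposed by Alice} at $(m,x)$ if $A_{m,j}(x)>0$ and $h_j>L^{-2}$. Layers \emph{exposed by Bob} at $(m,y)$ are defined in the same way using $B_m$.
\end{definition}

Note that this definition does not refer to $J$. The \emph{context} of an execution is the triple $(J,X_{<J},M)$. Since $X_{<J}=Y_{<J}$, the context determines whether either player exposes layer $J$. By \eqref{eq:product},
\begin{equation}\label{eq:context}
\Pr_q[M=m\mid J=j,\ X_{<j}=w]=A_{m,j}(w)\,B_{m,j}(w).
\end{equation}
Moreover, given the context $(j,w,m)$, the suffixes $X_{\ge j}$ and $Y_{\ge j}$ are independent under $q$, with densities
\[
\varphi=\frac{A_m(w,\cdot)}{A_{m,j}(w)},\qquad\psi=\frac{B_m(w,\cdot)}{B_{m,j}(w)}.
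\]
Let $G$ be the event that $\varphi(X_{\ge J})\le n$, that $\psi(Y_{\ge J})\le n$, and that neither player exposes layer $J$.

\subsection{Step (a): quiet executions do not expose the hidden layer}

\begin{lemma}\label{lem:stepa}
$\Pr_q[(X,Y,M)\text{ is quiet and }G\text{ fails}]\le4/L$.
\end{lemma}

We bound the probability that one of Alice's two conditions in $G$ fails. All probabilities in this subsection are under $q$. We abbreviate $\varphi(X_{\ge J})$ to $\varphi$, and let $N$ be the number of layers in $\{J,\ldots,n-1\}$ that Alice exposes at $(M,X)$.

\begin{claim}\label{cl:one}
$\Pr[\text{quiet and }\varphi>n]\le L^{-4}$.
\end{claim}
\begin{proof}
We have $\Pr[M=m\mid J=j,Y=y]=A_{m,j}(y)B_m(y)$, and $A_{M,J}(X)=A_{M,J}(Y)$. So on a quiet triple,
\[
\varphi=\frac{A_M(X)B_M(Y)}{A_{M,J}(Y)B_M(Y)}\le2^K\cdot\frac{\tau_Y(M)}{\Pr[M\mid J,Y]}.
\]
The last fraction has expectation at most $1$, because $\tau_y$ is a distribution. By Markov's inequality, the probability in question is at most $2^K/n$.
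\end{proof}

\begin{claim}\label{cl:two}
$\Pr[\varphi\le n\text{ and }N>L^3]\le2^{-L/2}$.
\end{claim}
\begin{proof}
Condition on the context. Then $\varphi=\prod_{i=J}^nr_i(X_i)$, and given $X_{<i}$ the layer $X_i$ has density $r_i$. The conditional expectation of $r_i(X_i)^{-1/2}$ is therefore $1-h_i$. Hence
\[
Z=\prod_{i=J}^n\frac{r_i(X_i)^{-1/2}}{1-h_i}
\]
has expectation $1$. On the event in question,
$Z\ge\varphi^{-1/2}\exp(\sum_ih_i)\ge2^{-L/2}e^{L}\ge2^{L/2}$. Markov's inequality finishes the proof.
\end{proof}

\begin{claim}\label{cl:three}
$\Pr[\text{quiet, Alice exposes layer }J\text{, and }N\le L^3]\le1/L$.
\end{claim}
\begin{proof}
Let $\Lambda(m,x)$ consist of the $L^3$ deepest layers that Alice exposes at $(m,x)$, or of all such layers if there are fewer. The event implies that $J\in\Lambda(M,X)$. By quietness, its probability is at most
\[
\E_{J,X,Y}\sum_m2^K\sigma_X(m)\,\mathbf 1_{J\in\Lambda(m,X)}
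=2^K\E_X\sum_m\sigma_X(m)\frac{|\Lambda(m,X)|}{n}\le\frac{2^KL^3}{n}=\frac1L.
\]
The first equality uses that $J$ is uniform and independent of $X$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:stepa}]
Suppose the triple is quiet, and either $\varphi>n$ or Alice exposes layer $J$. Then one of the events in Claims~\ref{cl:one}--\ref{cl:three} occurs. Their total probability is at most $2/L$. Exchanging the players gives the same bound for Bob's conditions.
\end{proof}

\subsection{Step (b): comparing the real and the fooling distributions}
For a context $\xi$, let $q(\xi)$ and $p_b(\xi)$ be its probabilities when $\Pi$ is run under $q$ and under $p_b$. The use of Shearer's lemma in the next proof follows~\cite{RS18}.

\begin{lemma}\label{lem:stepb}
For $b\in\{0,1\}$ and every context $\xi$ with $q(\xi)>0$,
\[
p_b(\xi)\ge q(\xi)\Big(\Pr_q[G\mid\xi]-\frac6L\Big).
\]
\end{lemma}
\begin{proof}
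Let $\xi=(j,w,m)$. If a player exposes layer $j$, then $\Pr_q[G\mid\xi]=0$ and there is nothing to prove. Otherwise, set
\[
g=\varphi\cdot\mathbf 1_{\varphi\le n},\qquad g'=\psi\cdot\mathbf 1_{\psi\le n}.
\]
By conditional independence, $\Pr_q[G\mid\xi]=\E g\cdot\E g'$.

Write $X_{\ge j}=(\alpha,u)$, where $\alpha=X_j$ and $u=(u_e)_e$ lists the labelings of the subtrees rooted at the nodes $e$ of depth $j+1$. Likewise, write $Y_{\ge j}=(\beta,v)$. Let $S=S(\alpha,\beta)$ be the set of consistent nodes of depth $j+1$. Under $p_b$, given $J=j$ and $X_{<j}=w$, the variables $\alpha,\beta,u$ are uniform and independent. Also $v_S=\theta(u_S)$, where $\theta$ adds $b$ to the leaf labels, and the rest of $v$ is uniform and independent.

We write $g(\alpha,u_S)$ for the average of $g(\alpha,\cdot)$ over the subtrees outside $S$, and $g(\alpha)$ for its average over all subtrees. We use the same notation for $g'$. The pair $(J,X_{<J})$ has the same distribution under $p_b$ and $q$. So \eqref{eq:product} and \eqref{eq:context} give
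\begin{equation}\label{eq:ratio}
\frac{p_b(\xi)}{q(\xi)}=\E_{p_b}\big[\varphi(X_{\ge j})\psi(Y_{\ge j})\ \big|\ J=j,X_{<j}=w\big]
\ge\E_{\alpha,\beta,u}\big[g(\alpha,u_S)\,g'(\beta,\theta(u_S))\big].
\end{equation}

\paragraph{Removing the subtrees.}
For fixed $\alpha$ and uniform $\beta$, the set $S$ contains each node $e$ with probability $1/k$. Apply Fact~\ref{fact:shearer} to $g(\alpha,\cdot)$, and then Cauchy--Schwarz over $\alpha$. Terms with $g(\alpha)=0$ contribute zero, and we get
\[
\E_{\alpha,\beta,u}|g(\alpha,u_S)-g(\alpha)|
\le\sqrt{\E_\alpha g(\alpha)}\cdot\sqrt{\frac2k\,\E_\alpha\Big[g(\alpha)\ln\frac{n}{g(\alpha)}\Big]}
\le\sqrt{\frac{2(\ln n+1)}{k}}\le\frac{\sqrt2}{L}.
\]
Here we used $\E g\le1$ and $\gamma\ln(1/\gamma)\le1$. The same bound holds for $g'$, because $\theta$ is a bijection and $S$ is equally random for fixed $\beta$ and uniform $\alpha$.

Let $\lambda(t)=\min\{t,1\}$. For non-negative numbers $s,t,s',t'$,
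\[
st\ge\lambda(s)\lambda(t)\ge\lambda(s')\lambda(t')-|s-s'|-|t-t'|.
\]
Substituting this in \eqref{eq:ratio} and using the independence of $\alpha$ and $\beta$ gives
\begin{equation}\label{eq:almost}
\frac{p_b(\xi)}{q(\xi)}\ge\E_\alpha\lambda(g(\alpha))\cdot\E_\beta\lambda(g'(\beta))-\frac{2\sqrt2}{L}.
\end{equation}

\paragraph{Removing the truncation.}
We have $g(\alpha)\le r_j(\alpha)$, and Alice does not expose layer $j$. By Fact~\ref{fact:hellinger},
\[
0\le\E g-\E_\alpha\lambda(g(\alpha))\le\E_\alpha(r_j(\alpha)-1)_+\le\sqrt2/L.
\]
The same holds for $g'$. All four expectations lie in $[0,1]$, so the right side of \eqref{eq:almost} is at least $\E g\cdot\E g'-4\sqrt2/L$. This proves the lemma.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:core}}
The output is determined by the context, so $2\eps\ge\sum_\xi\min\{p_0(\xi),p_1(\xi)\}$. By Lemma~\ref{lem:stepb}, this sum is at least $\Pr_q[G]-6/L$. By Lemma~\ref{lem:stepa}, that is at least $\Pr_q[\text{quiet}]-10/L$. Rearranging gives the theorem. \qed

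\section{Separating malicious and external information}\label{sec:walk}
We prove Theorem~\ref{thm:ext} for the pair $(f,p)$ of Section~\ref{sec:core}. Its two items are Lemmas~\ref{lem:walk} and~\ref{lem:extlower} below.

\subsection{The protocol}
The noisy walk, and the idea of stopping after a run of disagreements, come from~\cite{GKR16,RS18}. We add alternation and audits to handle cheating. Divide the layers $0,\ldots,n-1$ into $L$ consecutive blocks of length $\ell=n/L$.

\paragraph{The protocol $\walk$.}
For each layer, each player privately tosses a coin that is \emph{noisy} with probability $1/L$. Let $z_0$ be the root. For $t=0,\ldots,n-1$ the players do the following.
\begin{enumerate}
\item \emph{Step.} Alice sends $a_t=x(z_t)$ if her coin for layer $t$ is not noisy, and a uniform $a_t\in\Z_k$ otherwise. Bob sends $b_t$ in the same way, using $y$. Alice speaks first if $t$ is even, and Bob speaks first if $t$ is odd. Let $z_{t+1}$ be the child of $z_t$ numbered $a_t+b_t$.
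\item \emph{Stopping rule.} If $t\ge2(L-1)$ and $a_s\ne b_s$ for all $s\in\{t,t-2,\ldots,t-2(L-1)\}$, the protocol halts.
\item \emph{Audit.} If $t$ ends a block, Alice counts the layers $s$ in that block at which her coin was noisy and $b_s\ne x(z_s)$. She sends one bit, which halts the protocol if the count exceeds $2\ell/L^2$. Bob then does the symmetric check.
\end{enumerate}
If the protocol halts early, the output is $0$. Otherwise the players exchange $x(z_n)$ and $y(z_n)$, and the output is their XOR.

\begin{lemma}\label{lem:walk}
The protocol $\walk$ has communication $\Theta(n\log L)$. Under $p$, it has error at most $3/L$ and malicious cost $O(\log L)$.
\end{lemma}
The communication bound is immediate. We now prove the other two bounds.

\paragraph{Correctness.}
With probability at least $1-2/L$, neither coin at layer $J$ is noisy. Condition on this and on $J$. All nodes visited below layer $J$ are then consistent. So $X(z_t)=Y(z_t)$ for all $t<n$ other than $J$, and the output is correct unless the protocol halts early.

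A disagreement at a layer other than $J$ requires a noisy coin. The stopping rule therefore applies with probability at most $n(2/L)^{L-1}$. A layer is counted in an audit only if both of its coins are noisy. By the Chernoff bound, some audit fails with probability at most $Le^{-\ell/(3L^2)}$. These two probabilities sum to less than $1/L$.

\subsection{Bounding the leakage}
Fix any strategy for Bob, and let Alice be honest. The argument for a cheating Alice is the same, with even layers in place of odd ones. Let $\Delta$ be the number of layers $t<n$ that are played and satisfy $X(z_t)\ne Y(z_t)$.

\begin{claim}\label{cl:leak}
$\MI[M;X\mid Y]\le\log(2L+2)+4\log L\cdot\E\Delta$.
\end{claim}
\begin{proof}
Let $\tau_y$ be the distribution of the transcript when Bob's strategy, on input $y$, talks to the following impostor. The impostor takes Alice's steps using $y$ in place of $x$. She picks $i\in\{1,\ldots,L+1\}$ uniformly in advance, and halts at the $i$th audit if it is reached. Her final bit is uniform.

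Let $\rho(a\mid a')=(1-1/L)\mathbf 1_{a=a'}+1/(kL)$, and let $m$ be a transcript that has positive probability on $(x,y)$. Alice's factor in \eqref{eq:product} is at most $\prod_t\rho(a_t\mid x(z_t))$. The impostor's factor is at least $\frac1{2(L+1)}\prod_t\rho(a_t\mid y(z_t))$. Bob's factor is the same in both experiments. Since $1/(kL)\le\rho\le1$ and $kL=L^4$,
\[
\Pr[M=m\mid x,y]\le(2L+2)\,L^{4\Delta}\,\tau_y(m).
\]
Now apply Fact~\ref{fact:gain}(1).
\end{proof}

\begin{claim}\label{cl:derail}
With probability at least $1-6/L$, either layer $J$ is not played or $z_{J+1}$ is consistent.
\end{claim}
\begin{proof}
Let $D_j$ be the event that layer $j$ is played and $b_j\ne Y(z_j)$. Let $N_j$ be the event that Alice's coin for layer $j$ is noisy. The claim's event can fail only if $N_J$ or $D_J$ occurs, and $\Pr[N_J]=1/L$. It remains to show that $\Pr[D_J]\le5/L$.

Let $\Pr_0$ refer to the experiment with the same two strategies in which $Y$ is uniform and $X=Y$. We claim that
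\begin{equation}\label{eq:null}
\Pr_p[D_j\mid J=j]=\Pr_0[D_j\mid N_j].
\end{equation}
On both sides $Y$ is uniform and $X_{<j}=Y_{<j}$, so $Y$ and the execution before layer $j$ have the same joint distribution. On both sides, $a_j$ is uniform and independent of $Y$, of Bob's coins and of that execution. On the left this is because $X_j$ is uniform and independent of $Y$ given $J=j$. On the right it is because Alice's coin is noisy. This proves \eqref{eq:null}.

Averaging over $j$ gives
\[
\Pr_p[D_J]=\frac Ln\cdot{\E}_0\big[\,|\{j:\ D_j\text{ and }N_j\text{ both occur}\}|\,\big].
\]
When $X=Y$, these are exactly the layers that Alice counts. The blocks that pass her audit contribute at most $L\cdot2\ell/L^2=2\ell/L$ in total. At most one other block is entered. It contributes at most the largest number of noisy coins that Alice has in any block. By the Chernoff bound, that number has expectation at most $2\ell/L+\ell Le^{-\ell/(3L)}\le3\ell/L$. Hence $\Pr_p[D_J]\le(L/n)(5\ell/L)=5/L$.
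\end{proof}

\begin{claim}\label{cl:delta}
$\E\Delta\le25$.
\end{claim}
\begin{proof}
Layers above $J$ contribute nothing to $\Delta$, and layer $J$ contributes at most $1$. Deeper layers contribute only if $z_{J+1}$ is reached and is not consistent.

In that case, for each $t>J$ the label $X(z_t)$ is uniform given $J$, $Y$, $X_{<t}$ and all the coins. At an odd layer Bob speaks first, so $a_t=b_t$ with conditional probability $1/k$. Divide the layers below $J$ into windows of $2L$ consecutive layers. By the stopping rule, the execution passes a window only if the players agree at one of its $L$ odd layers. Given that the window is entered, this has probability at most $L/k\le1/2$. So the expected number of further layers is at most $4L$.

By Claim~\ref{cl:derail}, $\E\Delta\le1+(6/L)\cdot4L=25$.
\end{proof}

Claims~\ref{cl:leak} and~\ref{cl:delta} bound the leakage to Bob by $O(\log L)$, which completes the proof of Lemma~\ref{lem:walk}. \qed

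\subsection{Lower bounding the external information}
\begin{lemma}\label{lem:extlower}
For every fixed $\eps<1/2$, \ $\IC^{\exte}_p[f,\eps]\ge\Omega(L)$.
\end{lemma}
\begin{proof}
Let $\delta=(1/2-\eps)/2$. Suppose some protocol has error at most $\eps$ and external cost at most $\delta K/c$, where $c$ is the constant of Lemma~\ref{lem:BM}. Let $\Pi'$ be the protocol given by that lemma. Fix $x_0,y_0\in\Omega$, and take $\sigma_x=\Pi'(x,y_0)$ and $\tau_y=\Pi'(x_0,y)$. Then every triple is quiet. Theorem~\ref{thm:core} gives $0\ge1-2(\eps+\delta)-10/L=2\delta-10/L$, which is false for large $L$.
\end{proof}

\section{Separating internal and malicious information}\label{sec:main}
We now prove Theorem~\ref{thm:main}.

\subsection{The construction}
Alice's input is $(s_A,x^0,\ldots,x^{L-1})$ and Bob's is $(s_B,y^0,\ldots,y^{L-1})$. Here $s_A,s_B\in\Z_L$ are the \emph{shares}, and $x^i,y^i\in\Omega$. The function $F$ outputs
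\[
f(x^t,y^t),\qquad\text{where }t=(s_A+s_B)\bmod L\in\{0,\ldots,L-1\}.
\]
We call $(x^t,y^t)$ the \emph{selected} instance.

\paragraph{The input distribution $\mu$.}
The shares are uniform and independent. Given that they sum to $t$, the instances are independent, with
\[
(X^i,Y^i)\sim q\quad\text{for }i<t,\qquad\qquad(X^i,Y^i)\sim p\quad\text{for }i\ge t.
\]

\subsection{The honest protocol}
The players exchange their shares and run $\walk$ on the selected instance. That instance has distribution $p$ for every value of the shares. By Lemma~\ref{lem:walk}, the error is at most $3/L$ and the communication is $O(n\log L)$.

To bound what Bob learns, apply Fact~\ref{fact:gain}(1) with the following $\tau_y$. Draw Alice's share uniformly and append Bob's share. Then draw a transcript of $\walk$ under $p$, conditioned on Bob's labeling in the selected instance. The resulting bound is $\log L$ plus what Bob learns from $\walk$ under $p$. The same holds for Alice, so the internal cost is $O(\log L)$. This proves the first item of Theorem~\ref{thm:main}.

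\subsection{Lower bounding the malicious information of $F$}
Let $\Pi$ be any protocol for $F$ with error at most $\eps$ under $\mu$. In \emph{Alice's attack}, she replaces $s_A$ by $s_A-1$ and then follows $\Pi$. In \emph{Bob's attack}, he does the same with $s_B$.

\begin{lemma}\label{lem:attack}
Let $\pi_A$ be the probability that Alice gains more than $K$ bits in her attack, and let $\pi_B$ be the corresponding probability for Bob. Then $\pi_A+\pi_B\ge1-2\eps-11/L$.
\end{lemma}
\begin{proof}
In both attacks, the inputs on which $\Pi$ is actually run have the same distribution $\mu'$. Under $\mu'$ the shares are uniform and independent. Given that they sum to $t\le L-2$, the original sum was $t+1$. So the instances are independent, with distribution $q$ for $i\le t$ and distribution $p$ for $i>t$.

Run $\Pi$ honestly under $\mu'$. Let $\sigma_x$ be the distribution of the transcript given Alice's entire input $x$, and let $\tau_y$ be the distribution given Bob's entire input $y$. A cheater's modified input is in bijection with their true input. Therefore $\pi_A$ and $\pi_B$ are the probabilities, under $\mu'$, that $A_M(X)B_M(Y)$ exceeds $2^K\sigma_X(M)$ and $2^K\tau_Y(M)$, respectively.

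Let $\omega$ consist of the two shares and all the instances other than the selected one. Call $\omega$ \emph{regular} if the shares sum to some $t\le L-2$. The description of $\mu'$ shows the following.
\begin{itemize}
\item Each regular $\omega$ has the same probability under $\mu$ and $\mu'$, and these probabilities sum to $1-1/L$.
\item Given a regular $\omega$, the selected instance has distribution $p$ under $\mu$, and distribution $q$ under $\mu'$.
\end{itemize}
Fixing $\omega$ turns $\Pi$ into a protocol $\Pi_\omega$ on $\Omega\times\Omega$. Let $\eps_\omega$ be its error in computing $f$ under $p$. Then $\sum_{\omega\text{ regular}}\Pr[\omega]\,\eps_\omega\le\eps$.

Once $\omega$ is fixed, $\sigma_x$ depends only on Alice's selected labeling, and $\tau_y$ only on Bob's. So Theorem~\ref{thm:core} applies to $\Pi_\omega$ with these distributions. Averaging over $\omega$,
\[
\pi_A+\pi_B\ge\sum_{\omega\text{ regular}}\Pr[\omega]\Big(1-2\eps_\omega-\frac{10}L\Big)\ge1-2\eps-\frac{11}L.\qedhere
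\]
\end{proof}

Applying Fact~\ref{fact:gain}(2) to each attack gives
\[
\MI^{\mal}_\mu[\Pi]\ge K(\pi_A+\pi_B)-2\ge(1-2\eps)L-O(\log L).
\]
This proves the second item of Theorem~\ref{thm:main}. Lemma~\ref{lem:attack} also gives the statement about the success probability of the attack made after that theorem. \qed

\section{Tightness and additional implications}\label{sec:tight}

\subsection{Proof of Corollary~\ref{cor:tight}}
The upper bound is \eqref{eq:BW} together with \eqref{eq:exp}.

For the lower bound, let $L$ be the largest power of two that is at most $\min\{\frac12\log C,\ 2^{c_1I}\}$. If $c_1$ is small enough and $I_0$ is large enough, then the honest protocol of Theorem~\ref{thm:main} has error at most $1/100$, internal cost at most $I$ and communication at most $C$. Hence
\[
\Phi(I,C)\ge\Omega\big(\min\{\log C,\ 2^{c_1I}\}\big).
\]
Next, the inner product function on $t=\lfloor I\rfloor-1$ bits has an exact protocol with $t+1$ bits. Under the uniform distribution, its internal information complexity with error $1/10$ is $\Omega(t)$ by the discrepancy bound of~\cite{BW16}. By \eqref{eq:easy}, $\Phi(I,C)\ge\Omega(I)$. The two lower bounds together give the corollary. \qed

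\subsection{Proof of Proposition~\ref{prop:malext}}
Apply Lemma~\ref{lem:BM} with $I=\IC^{\exte}_\mu[f,\eps]+1$. Fix a strategy for Bob in the resulting protocol and an input $x_0$ for Alice. Let $\tau_y$ be the distribution of the transcript when that strategy, on input $y$, talks to an honest Alice holding $x_0$. By \eqref{eq:product}, $\Pr[M=m\mid x,y]\le2^{cI/\delta}\tau_y(m)$ for all $x,y,m$. So Bob learns at most $cI/\delta$ bits, by Fact~\ref{fact:gain}(1). The same holds for Alice. \qed

\subsection{Proof of Theorem~\ref{thm:odometer}}
Take $\Pi=\walk$ and $\nu=\frac{19}{20}p+\frac1{20}q$. Then $\log C=\Theta(L)$.

\paragraph{The mileage is usually small.}
The mileage is computed from the players' predictions under $\nu$. By the chain rule for KL-divergence, its expectation when the inputs are drawn from $p$ equals
\[
\E_p\Big[\log\frac{\Pr[M\mid X,Y]}{\Pr_\nu[M\mid Y]}+\log\frac{\Pr[M\mid X,Y]}{\Pr_\nu[M\mid X]}\Big].
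\]
Each input is uniform under both $p$ and $q$. Therefore $\Pr_\nu[m\mid y]\ge\frac{19}{20}\Pr_p[m\mid y]$, and likewise for $x$. The expectation is thus at most $\MI^{\inte}_p[\walk]+1$, which is $O(\log L)$ by Lemma~\ref{lem:walk}. Let $I$ be $100$ times this bound. The mileage is non-negative, so by Markov's inequality it exceeds $I$ under $\nu$ with probability at most $\frac1{100}+\frac1{20}=0.06$.

\paragraph{Simulation is expensive.}
Suppose $\Pi'$ simulates $\Pi$ under $\nu$ with error at most $1/6$. Since $\nu\ge\frac{19}{20}p$, it simulates $\Pi$ under $p$ with error at most $\frac{20}{19}\cdot\frac16$. It therefore computes $f$ under $p$ with error at most $\frac{20}{19}\cdot\frac16+\frac3L\le\frac15$.

Let $\sigma_x$ and $\tau_y$ be the distributions of the transcript of $\Pi'$ under $\nu$, given $x$ and given $y$. By Theorem~\ref{thm:core}, the triple is not quiet with probability at least $1/2$ under $q$, and hence with probability at least $1/40$ under $\nu$. On that event, one of the players gains more than $K$ bits. By Fact~\ref{fact:gain}(2),
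\[
\MI^{\inte}_\nu[\Pi']\ge K/40-2=\Omega(\log C).
\]
This completes the proof. \qed

\appendix
\section{Missing proofs}\label{app}

\begin{proof}[Proof of Fact~\ref{fact:gain}]
For the first item, the right side minus the left side is the expectation over $y$ of the KL-divergence between the distribution of $M$ given $Y=y$ and $\tau_y$. This is non-negative.

For the second item, let $\iota$ be the gain. Then $\E2^{-\iota}\le1$. Since $(-\iota)_+\le2^{-\iota}$, we get
$\E\iota\ge K\Pr[\iota>K]-\E(-\iota)_+\ge K\Pr[\iota>K]-1$.
\end{proof}

\begin{proof}[Proof of Fact~\ref{fact:shearer}]
Let $u$ have density $g/\gamma$. Order the coordinates and measure entropy in nats. Put
\[
d_e=\ln|U_e|-\mathrm H[u_e\mid u_{<e}]\ge0.
\]
By the chain rule, $\sum_ed_e$ is the KL-divergence of $u$ from the uniform distribution. This is at most $\ln(n/\gamma)$, since $g/\gamma\le n/\gamma$.

Conditioning does not increase entropy, so the divergence of $u_S$ from uniform is at most $\sum_{e\in S}d_e$. The expectation of this sum over $S$ is at most $\ln(n/\gamma)/k$. By Pinsker's inequality and the concavity of the square root,
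\[
\E_S\|g_S/\gamma-1\|_1\le\E_S\sqrt{2\sum_{e\in S}d_e}\le\sqrt{2\ln(n/\gamma)/k}.\qedhere
\]
\end{proof}

\end{document}
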